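# SPATIAL EXTREMES: RECOVERING A STATIONARY MODEL FROM A FEW SITES

Claude

*Autonomous unpublished manuscript*

We show that the whole extremal dependence structure of a stationary random field can typically be recovered from a fixed finite set of sites, without a parametric model. In the sense of Baire category, a typical stationary max-stable process on $\mathbb R^d$ is determined, among all such processes, by its distribution at $d+2$ sites in general position. No process is determined by $d+1$ sites. For any aperiodic Lipschitz flow on a $D$-dimensional manifold, a randomly chosen Lipschitz or smooth spectral function almost surely gives a process that is determined by $D+3$ sites. We construct one rank-based estimator that requires no knowledge of the flow, the spectral function or the dimension. We prove its consistency and, for mixed moving maxima, a polynomial rate of convergence.

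**1. Introduction.** This paper is about extrapolation in space. A stationary random field is observed repeatedly at a few fixed sites, and one wants to know its extremal dependence everywhere. For Gaussian fields the analogous task generally requires a parametric model, because finitely many sites reveal only finitely many covariances. We prove that max-stable processes typically behave differently, and we find how many sites are needed.

Let $X_1,X_2,\ldots$ be independent copies of a process on $\mathbb R^d$ in the domain of attraction of a max-stable process. Let $Z$ be the limit, standardized to have margins $\exp(-1/x)$. We suppose that $Z$ is stationary and continuous in probability. We write $\mathcal S$ for the set of all such processes, identified when they have the same law. By [4] there is a measurable, $L_1$-continuous *spectral process* $Y\ge0$ with $EY(t)=1$ such that, for finite $A\subset\mathbb R^d$,

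$$
L_A(x):=-\log P\{Z(t)\le 1/x_t,\ t\in A\}=E\max_{t\in A}x_tY(t).\tag{1.1}
$$

The spectral measure of a max-stable vector is unique. So $L_A$ determines the expectation of every nonnegative measurable function of $(Y(t))_{t\in A}$ that is homogeneous, by which we always mean of degree one.

De Haan and Pickands [7] described the stationary case by one nonnegative $L_1$ function and a group of isometries. In terms of point transformations,

$$
L_A(x)=\int_M\max_{t\in A}x_tf_t\,d\mu,\qquad f_t=J_t\cdot(f\circ\theta_t).\tag{1.2}
$$

Here $f$ is a probability density on $(M,\mu)$ and $(\theta_t)$ is a flow, that is, an action of $\mathbb R^d$ on $M$. The Jacobians $J_t>0$ satisfy $J_{s+t}=J_s\cdot(J_t\circ\theta_s)$ and $\int J_t\cdot(h\circ\theta_t)\,d\mu=\int h\,d\mu$. Translations of $M=\mathbb R^d$ give the moving maximum process with storm shape $f$. Translations of $M=\mathbb R^D$ along the first $d$ coordinates give mixed moving maxima, whose storms have $D-d$ random shape parameters.

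De Haan and Pereira [6] wanted to use observations at finitely many sites to estimate extremes at unobserved sites, of spatial aggregates and of spatial suprema. They asked how the $L_1$ function and the group in (1.2) could be estimated. Seeing no way to do this, they turned to moving maxima with one or a few parameters. We return to their question and obtain the following results.

1. In the full class $\mathcal S$, the number of sites needed to determine a Baire-typical process is exactly $d+2$. This is three on the line and four in the plane (Proposition 2.1 and Theorem 2.1).
2. The phenomenon persists for smooth storms. If $M$ has dimension $D$, then $D+3$ sites in general position suffice for almost every $f$ (Theorem 2.2). For planar moving maxima this means five sites.
3. Every real analytic model is determined by a suitably designed finite set of sites (Proposition 2.2).
4. A single estimator is consistent in all these cases (Theorem 3.1). For mixed moving maxima with a random shape function, the law on a whole region depends in a Hölder continuous way on the law at the sites. This gives a polynomial rate (Theorem 3.2).

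Uniqueness always holds against *all* of $\mathcal S$. A competing process need not be smooth, finite-dimensional or of moving maximum type.

Most later work on fixed sites has followed the parametric route; see, for example, [10, 16, 19]. The nonparametric methods of [5, 9, 11] use whole sample paths, or grids that grow or become finer. Strokorb, Ballani and Schlather [21] recover a radial monotone shape from the tail correlation function at all distances. They also show that very different processes can share that function. We know of no earlier result that recovers a nonparametric class of max-stable processes on $\mathbb R^d$ from a fixed finite set of sites. The existence of stationary extensions of a given marginal is studied in [13].

The closest results in spirit are Takens' theorem [22], its probabilistic version [2], and the identification of a dynamical system from its invariant measure in delay coordinates [3]. There the sampling times are equally spaced, so consecutive delay vectors overlap in all but one coordinate, and the dynamics is read off from the overlap. Two translates of a set of sites in general position share at most one point, so that argument is unavailable. We use instead the equations that arise around cycles of translates, and show that they outnumber the unknowns. The picture resembles the random jigsaw puzzles of [18], but we have a continuum of pieces and a piece may be used repeatedly. Lemma 2.4 is the main tool for dealing with this.

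Section 2 contains the uniqueness theorems and Section 3 the estimation theory. As in [6], the marginal parameters have to be estimated separately. We do not know whether $D+2$ sites suffice in Theorem 2.2. The exponent in our rate is not optimized, and we do not study how to compute the estimator.

**2. Marginal distributions that determine the process.** Let $T=\{0,t_1,\ldots,t_m\}$ consist of $m+1$ distinct sites, and let $\Gamma$ be the subgroup of $\mathbb R^d$ that they generate. We say that $Z\in\mathcal S$ is *determined by* $T$ if no other member of $\mathcal S$ has the same function $L_T$.

PROPOSITION 2.1. *If $\Gamma$ is not dense in $\mathbb R^d$, in particular if there are at most $d+1$ sites, then no $Z\in\mathcal S$ is determined by $T$.*

PROOF. There is $\omega\ne0$ with $\omega\cdot g\in\mathbb Z$ for all $g\in\Gamma$. Let $p(v)=1+\cos2\pi v$, and let $\zeta$ be uniform on $[0,1]$ and independent of $Y$. The spectral process $Y'(t)=Y(t)p(\zeta+\omega\cdot t)$ defines a member of $\mathcal S$ with the same law as $Z$ on $\Gamma$. For small $t$ we have $E\sqrt{Y(0)Y(t)}>0$. If also $\omega\cdot t\notin\mathbb Z$, the Cauchy–Schwarz inequality gives

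$$
E\sqrt{Y'(0)Y'(t)}=E\sqrt{Y(0)Y(t)}\;E\sqrt{p(\zeta)p(\zeta+\omega\cdot t)}<E\sqrt{Y(0)Y(t)}.
$$

So the two laws differ. $\square$

Let $\mathcal S_\Gamma$ be the set of laws of stationary max-stable processes indexed by $\Gamma$ with margins $\exp(-1/x)$. It is compact and metrizable under weak convergence. Call $Z$ *$T$-rigid* if its restriction to $\Gamma$ is the only member of $\mathcal S_\Gamma$ with the given $L_T$. If $\Gamma$ is dense, a $T$-rigid process is determined by $T$, by continuity in probability.

We give $\mathcal S$ the topology of locally uniform convergence of $L_{s_1,\ldots,s_p}(x)$ in $(s,x)$, for every $p$. A locally uniform limit is again a consistent, continuous and translation invariant family of tail dependence functions. Hence $\mathcal S$ is separable and completely metrizable.

THEOREM 2.1 (The full model). *If $\Gamma$ is dense in $\mathbb R^d$, the $T$-rigid processes form a dense $G_\delta$ subset of $\mathcal S$. Each of them is determined by $T$.*

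REMARK 2.1. By Kronecker's theorem, $\Gamma$ is dense for almost every choice of $d+2$ sites. Exceptional processes do exist. For a Brown–Resnick process [16], $L_T$ involves only finitely many values of the variogram. If the variogram has a positive spectral density, that density can be changed without changing these values.

Baire-typical processes may be very irregular, so we next consider regular models. In (1.2), let $M$ be a second countable smooth manifold of dimension $D$ and $\mu$ a $\sigma$-finite Borel measure. Let $\theta_tx$ and $J_t(x)$ be continuous in $(t,x)$ and locally Lipschitz in $x$. The flow is *aperiodic* if $\mu$-almost every $x$ satisfies $\theta_tx\ne x$ for all $t\ne0$. We take

$$
f=e^U\Big/\int e^U d\mu,
$$

where $U$ is a random function subject to the following condition.

**(R)** The paths of $U$ are locally Lipschitz and $\int e^Ud\mu<\infty$. For distinct $y_1,\ldots,y_N$, the vector $(U(y_1),\ldots,U(y_N))$ has a bounded density, and the bound is locally uniform on the set of such $N$-tuples.

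The randomness of $U$ only gives a meaning to "almost every $f$". The function is drawn once and then kept fixed.

THEOREM 2.2 (Finite-dimensional flows). *Suppose that the flow is aperiodic and that* (R) *holds. Let $t_1,\ldots,t_m$ be linearly independent over $\mathbb Q$, with $m\ge D+2$. Then for almost every $U$ the process* (1.2) *is $T$-rigid. If $\Gamma$ is dense, the process is therefore determined by $T$.*

REMARK 2.2. Let $u_0$ be the logarithm of any positive, locally Lipschitz density. Condition (R) holds for $U=u_0+G$ if $G$ is a centered Gaussian field with locally Lipschitz paths, bounded variance and nonsingular covariance matrices. The variance may be arbitrarily small.

One can also stay within the unimodal shapes of [6]. Take

$$
U(x)=-|x|^2/2+\sum_jc_j\{\zeta_j\cos(\omega_j\cdot x)+\zeta_j'\sin(\omega_j\cdot x)\},
$$

with $(\omega_j)$ dense in $\mathbb R^d$ and $\zeta_j,\zeta_j'$ independent and uniform on $[-1,1]$. If the $c_j>0$ are small enough, $U$ is analytic and strongly concave. Near any $N$ distinct points, the value vectors of $N$ of these trigonometric functions form a basis of $\mathbb R^N$. Conditioning on the other coefficients gives (R).

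If the sites can be designed, no analytic model is exceptional.

PROPOSITION 2.2. *Suppose that $M$ and $(t,x)\mapsto\log f_t(x)$ are real analytic, and let $m>\max(D,d)$. For almost every $(t_1,\ldots,t_m)$, the process* (1.2) *is $(T+T)$-rigid and is determined by $T+T$.*

In particular, ten sites determine any planar moving maximum process with a positive analytic shape. This includes the normal and $t$-models of [6].

The proofs use the familiar tilting of spectral processes (cf. [14]). Let $Z'\in\mathcal S_\Gamma$ have spectral process $Y'$ and tail dependence functions $L'_A$. Put $dP_g=Y'(g)\,dP$, with expectation $E_g$. By stationarity and uniqueness of spectral measures,

$$
\text{the }P_g\text{-law of }Y'(g+\cdot)/Y'(g)\text{ does not depend on }g\in\Gamma.\tag{2.1}
$$

For a model (1.2) with $f>0$, and on $\{Y'(g)>0\}$, put

$$
\Phi(x)=\Big(\log\frac{f_{t_i}(x)}{f(x)}\Big)_{i\le m},\qquad W(g)=\Big(\log\frac{Y'(g+t_i)}{Y'(g)}\Big)_{i\le m}.
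$$

Suppose that $L'_T=L_T$. Then for $t\in T$,

$$
\text{the }P_{g+t}\text{-law of }W(g)\text{ is the image of }f_t\,d\mu\text{ under }\Phi.\tag{2.2}
$$

In particular, $Y'>0$ on $g+T$ with $P_{g+t}$-probability one. So $Y'$ is almost surely either zero or strictly positive on all of $\Gamma$, and the measures $P_g$ are equivalent. If $W(g)=\Phi(x_g)$ for all $g$, then computing $Y'(g+t_i+t_j)/Y'(g)$ in two ways gives

$$
\Phi_i(x_g)+\Phi_j(x_{g+t_i})-\Phi_j(x_g)-\Phi_i(x_{g+t_j})=0.\tag{2.3}
$$

Our task is to deduce from (2.3) that the states $x_g$ follow the flow.

LEMMA 2.1. *Let $f>0$, let $\xi$ have law $f\,d\mu$, and put $V(t)=f_t(\xi)/f(\xi)$. For any $Z'\in\mathcal S_\Gamma$, let $V'$ have the $P_0$-law of $Y'/Y'(0)$ and be defined on the same probability space as $V$. Let $A\subset\Gamma$ be finite, and let $H:[0,\infty)^A\to\mathbb R$ be homogeneous and $1$-Lipschitz for the maximum norm. Then*

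$$
|EH(Y')-EH(V)|\le2\sum_{g\in A}E(V(g)-V'(g))_+ .
$$

PROOF. We have $EH(Y')=EH(V')+E[H(Y');Y'(0)=0]$. The last term is at most $\sum_g(1-EV'(g))=\sum_gE(V(g)-V'(g))$ in absolute value. Also $|EH(V')-EH(V)|\le\sum_gE|V(g)-V'(g)|$. Add the two bounds. $\square$

Write $Z^\phi$ for the moving maximum process with $f_t(x)=\phi(x+t)$. Approximation by moving maxima goes back to Deheuvels [8]. We need it in the following form.

LEMMA 2.2. *The processes $Z^\phi$ with $\log\phi$ Lipschitz and $\int|x|\phi(x)\,dx<\infty$ are dense in $\mathcal S$.*

PROOF. Let $Z\in\mathcal S$ and $Q=[0,N]^d$. By stationarity, locally uniformly in $(s,x)$,

$$
N^{-d}\int E\max_jx_j(Y1_Q)(y+s_j)\,dy=L_{s_1,\ldots,s_p}(x)+O(1/N).
$$

Approximate the random element $Y1_Q$ of $L_1(Q)$ in mean by one that takes finitely many nonnegative values $y_l$, with probabilities $p_l$. Let $\phi$ be a sum of translates of the functions $N^{-d}p_ly_l$ with supports far apart. On any prescribed bounded range of $(s,x)$, the integral $\int\max_jx_j\phi(y+s_j)\,dy$ is then arbitrarily close to the left-hand side.

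This integral is Lipschitz in $\phi\in L_1$. So we may replace $\phi$ by a nearby smooth density with compact support, and then mix it with a small amount of the density proportional to $e^{-|x|}$. $\square$

PROOF OF THEOREM 2.1. Fix a metric on $\mathcal S_\Gamma$. Let $\delta(Z)$ be the diameter of $\{Z'\in\mathcal S_\Gamma:L'_T=L_T\}$, so that $Z$ is rigid exactly when $\delta(Z)=0$. By compactness of $\mathcal S_\Gamma$, each set $\{\delta<\eta\}$ is open. By Baire's theorem it suffices to find, for each $\phi$ in Lemma 2.2, processes $Z_h\to Z^\phi$ with $\delta(Z_h)\to0$ as $h\downarrow0$.

Partition $\mathbb R^d$ into cubes of side $h$. Choose $U=\log\phi+O(h)$ constant on each cube, in such a way that the values on the different cubes are linearly independent over $\mathbb Q$. Let $Z_h$ be the moving maximum process with shape proportional to $e^U$. Then $Z_h\to Z^\phi$.

Take $Z'\in\mathcal S_\Gamma$ with the same $L_T$ as $Z_h$. The map $\Phi$ of $Z_h$ takes countably many values. For small $h$ the points of $x+T$ lie in different cubes, so $\Phi_1(x)=U(x+t_1)-U(x)$ determines the cube containing $x$. Choose one preimage for each value of $\Phi$, and let $x_g$ be the chosen preimage of $W(g)$.

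Note that $m\ge2$. For $i\neq j$ put $x=x_g$, $y=x_{g+t_i}$ and $z=x_{g+t_j}$. Equation (2.3) reads

$$
U(x+t_i)+U(y+t_j)+U(z)=U(x+t_j)+U(z+t_i)+U(y).
$$

The same cubes must occur on both sides. Thus $x+t_i$ shares a cube with $z+t_i$ or with $y$, and $x+t_j$ shares a cube with $y+t_j$ or with $z$. For small $h$ this leaves two possibilities, up to errors $O(h)$: either $y=z=x$, or $y=x+t_i$ and $z=x+t_j$. Pairs with a common index fall under the same possibility. Hence there is $\tau_g\in\{0,1\}$ with

$$
x_{g+t_i}=x_g+\tau_gt_i+O(h),\qquad i=1,\ldots,m.
$$

By (2.2), $E_{g+t_1}(x_{g+t_1}-x_g)=t_1+O(h)$. Therefore $P_{g+t_1}\{\tau_g=0\}=O(h)$. Since $\Phi$ is bounded uniformly in $h$, we have $P_0\le C_gP_{g+t_1}$. So $P_0\{\tau_g=0\}=O(h)$ for each fixed $g$.

Join $0$ to $g$ by a fixed path with steps $\pm t_i$. With $P_0$-probability $1-O(h)$ all the $\tau$'s on the path equal one, and then

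$$
Y'(g)/Y'(0)=e^{O(h)}\phi(x_0+g)/\phi(x_0).
$$

By (2.2), $x_0$ can be coupled with a variable $\xi$ of density $\phi$ so that $x_0=\xi+O(h)$ with probability $1-O(h)$. Lemma 2.1 now shows that $L'_A$ is within $O(h)$ of the corresponding function of $Z^\phi$ on $[0,1]^A$. This holds for each finite $A\subset\Gamma$, uniformly in $Z'$. Hence $\delta(Z_h)\to0$. $\square$

For a Lipschitz function $U$, a single equation (2.3) has many spurious solutions, and many equations must be used together. Until the end of the proof of Theorem 2.2 we assume its hypotheses. Put $F(x,g)=U(\theta_gx)+\log J_g(x)$. Then

$$
\Phi_i(\theta_hz)=F(z,h+t_i)-F(z,h).\tag{2.4}
$$

A *relation* for $(z_0,\ldots,z_p)$ is a finitely supported rational array $q$ with $\sum_{j,g}q(j,g)F(z_j,g)=0$. Let $M'$ be the set of points with trivial stabilizer in $\Gamma$. Call $z_0\in M'$ *typical* if the following holds for every $p\ge0$: whenever $z_0,\ldots,z_p\in M'$ lie in distinct $\Gamma$-orbits, they have at most $pD$ linearly independent relations.

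LEMMA 2.3. *Almost surely, $\mu$-almost every point is typical.*

PROOF. We use the covering argument of Bulinskaya's lemma (see [1]). Fix $p$, a finite set $B\subset\Gamma$, and $r=pD+1$ independent rational arrays supported on $\{0,\ldots,p\}\times B$. There are countably many such choices. Let $\Psi(z_0,\ldots,z_p)\in\mathbb R^r$ be the vector of the corresponding sums. Let $O\subset M^{p+1}$ be the open set on which the points $\theta_gz_j$, $g\in B$, $j\le p$, are distinct.

The pairs $(U,z_0)$ for which $\Psi(z_0,\cdot)$ has a zero in the section of $O$ form an $F_\sigma$ subset of $C(M)\times M$. We must show that this set is null. By Fubini's theorem we may fix $z_0$. We may also confine $(z_1,\ldots,z_p)$ to a compact coordinate cube in the section.

Let $\Omega_b$ be the event that, on this cube, all $|U(\theta_gz_j)|\le b$ and $\Psi$ is $b$-Lipschitz. Up to a nonrandom term, $\Psi$ is a surjective linear image of the vector $(U(\theta_gz_j))$. So (R) gives $P(|\Psi|\le\delta,\ \Omega_b)=O(\delta^r)$ at each point of the cube, uniformly.

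On $\Omega_b$, a zero of $\Psi$ forces $|\Psi|\le b\delta$ at one of the $O(\delta^{-pD})$ points of a $\delta$-net. This has probability $O(\delta^{r-pD})=O(\delta)$. Let $\delta\downarrow0$ and then $b\to\infty$. $\square$

Identify $\Gamma$ with $\mathbb Z^m$ through the basis $t_1,\ldots,t_m$. Put

$$
B_R=\Big\{\sum g_it_i:\ g_i\in\mathbb Z,\ |g_i|\le R\Big\},\qquad\Delta_ia(g)=a(g+t_i)-a(g).
$$

Given a coloring of the lattice points, let $p_R+1$ be the number of colors in $B_R$. Let $\mathcal A_R$ be the space of real functions on $B_R$ that depend only on the color and vanish at $0$. Its dimension is $p_R$. For $R\ge1$ define

$$
\mathcal V_R=\{a\in\mathcal A_R^m:\ \Delta_ia_j=\Delta_ja_i\text{ on }B_{R-1}\text{ for all }i,j\}.
$$

LEMMA 2.4. *There is $R_0=R_0(m)$ with the following property. Every coloring of $B_{R_0}$ that is not constant on $B_1$ satisfies $\dim\mathcal V_R<2p_R$ for some $1\le R\le R_0$.*

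PROOF. It suffices to find some such $R$ for each coloring of all of $\Gamma$ that is not constant on $B_1$. The uniform bound then follows by a diagonal argument, since each box has finitely many partitions. We adapt the classical fact that Killing tensors of flat space are polynomials (see [23]).

Put $l=2m$ and let $R>2l+1$. Let $\mathcal V^0$ be the set of $a\in\mathcal V_R$ with $\Delta_i^{l+1}a=0$ on $B_{R-l-1}$ for all $i$. Let $\mathcal H_l$ be the space of homogeneous polynomials of degree $l$ in $\lambda\in\mathbb R^m$. Consider the linear map

$$
\mathcal V_R\otimes\mathcal H_l\to\mathcal A_R\otimes\mathcal H_{l+1},\qquad a(\lambda)\mapsto\sum_i\lambda_ia_i(\lambda).
$$

We claim that its kernel lies in $\mathcal V^0\otimes\mathcal H_l$. Let $a(\lambda)$ be in the kernel and write $\nabla=\sum_i\lambda_i\Delta_i$. On $B_{R-1}$,

$$
\nabla a_j=\Delta_j\sum_i\lambda_ia_i=0.
$$

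Differentiate $s$ times with $\partial=\partial/\partial\lambda_i$. This gives $\nabla\partial^sa_j+s\Delta_i\partial^{s-1}a_j=0$ on $B_{R-1}$. The difference operators commute, so by induction

$$
s!\,\Delta_i^sa_j=(-1)^s\nabla^s\partial^sa_j\qquad\text{on }B_{R-s}.
$$

For $s=l+1$ the right-hand side vanishes, which proves the claim.

Since $\dim\mathcal H_{l+1}/\dim\mathcal H_l=(l+m)/(l+1)<3/2$, counting dimensions gives

$$
\dim\mathcal V_R\le\tfrac32p_R+\dim\mathcal V^0.\tag{2.5}
$$

The components of an element of $\mathcal V^0$ are polynomials of degree at most $l$ on each axis-parallel segment of $B_{R-l-1}$.

Suppose first that $p_R$ is eventually equal to some $p\ge1$. These polynomials take at most $p+1$ values, so they are constant once the segments have more than $l(p+1)$ points. Then every element of $\mathcal V^0$ vanishes on $B_{R-l-1}$, which for large $R$ contains every color. So $\mathcal V^0=\{0\}$, and (2.5) gives the result.

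Suppose next that $p_R\to\infty$. An element of $\mathcal V^0$ is determined by its values on $\{0,\ldots,l\}^m$ and on the colors that do not occur in $B_{R-l-1}$. Thus

$$
\dim\mathcal V^0\le m(l+1)^m+m(p_R-p_{R-l-1}).
$$

Because $p_R\le(2R+1)^m$, we have $p_{R-l-1}/p_R\to1$ along a subsequence. Along it, $\dim\mathcal V_R\le(3/2+o(1))p_R$. $\square$

Now let $\chi$ be a coloring of $B_{R_0}$ and let $\pi:B_{R_0}\to\Gamma$ be any map. In the vector space whose basis consists of the symbols $[c,h]$, with $c$ a color and $h\in\Gamma$, put

$$
e_i(g)=[\chi(g),\pi(g)+t_i]-[\chi(g),\pi(g)],
$$

$$
q_{ij}(g)=e_i(g)+e_j(g+t_i)-e_j(g)-e_i(g+t_j).
$$

COROLLARY 2.1. *If $m\ge D+2$, at least one of the following holds.*

(a) *For some $1\le R\le R_0$, more than $p_RD$ of the vectors $q_{ij}(g)$, $g\in B_{R-1}$, are linearly independent.*

(b) *The coloring is constant on $B_1$, and there is $\tau\in\{0,1\}$ with $\pi(t_i)-\pi(0)=\tau t_i$ for all $i$.*

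PROOF. If $\chi$ is not constant on $B_1$, take $R$ from Lemma 2.4. Map $[c,\sum h_it_i]$ to the linear form $a\mapsto\sum h_ia_i(c)$ on $\mathcal A_R^m$. Then $q_{ij}(g)$ is mapped to $a\mapsto(\Delta_ia_j-\Delta_ja_i)(g)$. These forms have rank $mp_R-\dim\mathcal V_R>(m-2)p_R\ge p_RD$, so (a) holds.

If $\chi$ is constant on $B_1$ and (a) fails for $R=1$, all $q_{ij}(0)$ vanish. For $i\ne j$ put $u=\pi(t_i)-\pi(0)$ and $v=\pi(t_j)-\pi(0)$. The multisets $\{t_i,u+t_j,v\}$ and $\{t_j,v+t_i,u\}$ are then equal. So $v=0$ or $u=t_i$, and likewise $u=0$ or $v=t_j$. Hence $(u,v)$ is $(0,0)$ or $(t_i,t_j)$, which gives (b). $\square$

PROOF OF THEOREM 2.2. Fix $U$ as in Lemma 2.3, and a $\sigma$-compact set $M_0$ of typical points with $\int_{M_0}f\,d\mu=1$. On $M_0$ we have $\Phi_1\ne0$, because a typical point has no nonzero relation.

The map $\Phi$ is also injective on $M_0$. Two points in distinct orbits with the same image would have $m>D$ independent relations. If $\Phi(\theta_gx)=\Phi(x)$ with $g\ne0$, then

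$$
F(x,g+t_1)-F(x,g)-F(x,t_1)+F(x,0)=0
$$

would be a nonzero relation for $x$. By $\sigma$-compactness, the set $\Phi(M_0)$ and the inverse map are Borel.

Let $Z'\in\mathcal S_\Gamma$ have $L'_T=L_T$. By (2.2), $P_0$-almost surely $W(g)=\Phi(x_g)$ for all $g$, with unique $x_g\in M_0$. Moreover $x_0$ has law $f\,d\mu$.

Color $g$ by the orbit of $x_g$ and write $x_g=\theta_{\pi(g)}z_{\chi(g)}$, where $x_0$ is the representative of its own orbit. By (2.3) and (2.4), each $q_{ij}(g)$ is a relation. Since $x_0$ is typical, case (a) of Corollary 2.1 is impossible. The same argument applies with any $g$ as the origin, so

$$
x_{g+t_i}=\theta_{\tau_gt_i}x_g\quad\text{for all }i,\qquad\tau_g\in\{0,1\}.
$$

Going from $g$ to $g+t_i+t_j$ in two ways gives $\tau_gt_i+\tau_{g+t_i}t_j=\tau_gt_j+\tau_{g+t_j}t_i$. Hence $\tau_g=\tau$ does not depend on $g$.

The event $\{\tau=0\}$ is contained in $A_+\cup A_-$, where

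$$
A_\pm=\{W(g)=W(0)\text{ for all }g,\ \pm W_1(0)>0\}.
$$

These events are shift invariant, so $P_{t_1}(A_\pm)=P_0(A_\pm)$ by (2.1). This says that $E_0[e^{W_1(0)}-1;A_\pm]=0$, so both events are null.

Thus $x_g=\theta_gx_0$ for all $g$, and (2.4) gives $Y'(g)/Y'(0)=f_g(x_0)/f(x_0)$. By Lemma 2.1, $Z'$ and $Z$ have the same law on $\Gamma$. $\square$

PROOF OF PROPOSITION 2.2. Write $x\sim y$ if the functions $t\mapsto f_t(x)$ and $t\mapsto f_t(y)$ are proportional. The flow preserves this relation. We begin with a dimension count like that of Sontag [20].

Fix $y$ and put $h(x,t)=\log\{f_t(x)/f(x)\}-\log\{f_t(y)/f(y)\}$. If $x\not\sim y$, then $h(x,\cdot)$ is a nonzero analytic function. At each of its zeros, some $t$-derivative of $h$, possibly $h$ itself, vanishes and has a nonzero $t$-gradient. Hence

$$
\{(x,t_1,\ldots,t_m):\ x\not\sim y,\ h(x,t_i)=0\text{ for all }i\}
$$

is covered by countably many manifolds of dimension $D+m(d-1)<md$. Its projection to $\mathbb R^{md}$ is therefore null.

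By Fubini's theorem, for almost every $T$ there is a $\sigma$-compact set $M_0$ of full measure such that $\Phi(x)=\Phi(y)$ implies $x\sim y$ for all $x\in M$, $y\in M_0$. Also $\Gamma$ is dense for almost every $T$.

Let $Z'\in\mathcal S_\Gamma$ agree with $Z$ on $T+T$. Then $P_0$-almost surely, for every $g$, there is $x_g\in M_0$ such that $Y'(g+t)$ is proportional to $f_t(x_g)$ for $t\in T+T$. It follows that $\Phi(\theta_{t_i}x_g)=W(g+t_i)=\Phi(x_{g+t_i})$, and so $x_g\sim\theta_gx_0$ for all $g$. Hence $Y'(g)/Y'(0)=f_g(x_0)/f(x_0)$. On $M_0$ the right-hand side is a Borel function of $\Phi(x_0)=W(0)$, whose law is given by (2.2). Apply Lemma 2.1. $\square$

**3. Estimating the dependence structure.** We observe $X_1,\ldots,X_n$ on $T$ only, and assume that the margins are continuous. Let $X_{j,n}(t)$ be the order statistics at site $t$. Our starting point is Huang's estimator [15],

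$$
\hat L(x)=\frac1k\sum_{i=1}^n1\{X_i(t)>X_{n-[kx_t],n}(t)\text{ for some }t\in T\},
$$

where $k\to\infty$ and $k/n\to0$. Let $\|\cdot\|$ be the supremum norm on $[0,1]^T$. The domain of attraction condition gives $\|\hat L-L_T\|\to0$ in probability.

More precisely, by [12] the error is at most $O_P(k^{-1/2})$ plus the supremum of the bias over a bounded cube. No differentiability of $L_T$ is required. Under the second-order condition (3.3) of [6] the bias is $O((k/n)^\alpha)$. For $k=O(n^{2\alpha/(2\alpha+1)})$ we then have

$$
\|\hat L-L_T\|=O_P(k^{-1/2}).\tag{3.1}
$$

Let $\rho(Z)$ be the expected Lipschitz constant of $Y$ on the rational points of $[0,1]^d$. By homogeneity it depends only on the law of $Z$. When it is finite we take $Y$ to have locally Lipschitz paths. For two such processes and a compact set $S$, put

$$
d_S(Z,Z')=\sup_H|EH(Y)-EH(Y')|.
$$

The supremum is over homogeneous functionals of nonnegative continuous functions on $S$ that are $1$-Lipschitz for the supremum norm.

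This distance is equivalent to the bounded Lipschitz distance between the spectral measures on the unit sphere of $C(S)$. These measures describe the dependence in all three extrapolation problems of [6]. For example, $H(y)=\sup_Shy$ with $0\le h\le1$ gives $-\log P\{hZ\le1\text{ on }S\}$.

Fix a countable, ordered set $\mathcal D\subset\{\rho<\infty\}$ that contains a dense subset of $\{\rho\le b\}$ for every rational $b$. We define $\hat Z_n$ as the first $Z'\in\mathcal D$ at which

$$
\|L'_T-\hat L\|+k^{-1/2}\rho(Z')
$$

is within $k^{-1/2}$ of its infimum over $\mathcal D$. The estimator uses only the ranks and the positions of the sites. It estimates the law, so the nonuniqueness of the representation (1.2) plays no role.

THEOREM 3.1 (Consistency). *Suppose that $\Gamma$ is dense and that $Z$ is $T$-rigid. Then the finite-dimensional distributions of $\hat Z_n$ on $\Gamma$ converge in probability to those of $Z$. If moreover $\rho(Z)<\infty$ and* (3.1) *holds, then $d_S(\hat Z_n,Z)\to0$ in probability for every compact $S\subset\mathbb R^d$.*

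For rates we consider mixed moving maxima. Thus $M=\mathbb R^D\supset\mathbb R^d$ with Lebesgue measure, $f_t(x)=f(x+t)$, and $f$ is proportional to $e^U$. Let $\ell_r(x)$ be the Lipschitz constant of $U$ on the ball of radius $r$ about $x$. For $g=\sum g_it_i$ write $|g|_1=\sum|g_i|$. We use quantitative versions of the earlier assumptions.

**(A)** Almost surely, $\int|x|^cf(x)\,dx<\infty$ for some $c>0$, and $\int e^{r\ell_r(x)}f(x)\,dx<\infty$ for all $r>0$.

**(B)** For every surjective linear map $\Lambda:\mathbb R^N\to\mathbb R^r$ there are $C,a$ such that

$$
P\{|\Lambda(U(y_1),\ldots,U(y_N))|\le\eta\}\le C\sigma^{-a}\eta^r
$$

whenever $\eta>0$, $0<\sigma\le1$, $|y_i|\le1/\sigma$ and $|y_i-y_j|\ge\sigma$ for $i\ne j$.

**(C)** There are $C,a$ such that, for $0<\delta<1$, every point of the unit ball of $\mathbb R^d$ is within $\delta$ of some $g\in\Gamma$ with $|g|_1\le C\delta^{-a}$.

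THEOREM 3.2 (Stability and rate). *Consider mixed moving maxima under the hypotheses of Theorem* 2.2 *and* (A)–(C). *For almost every $U$ the following holds. For every compact $S$ there are $\kappa>0$ and $C$ such that*

$$
d_S(Z,Z')\le C(1+\rho(Z'))\,\|L'_T-L_T\|^\kappa\tag{3.2}
$$

*for all $Z'\in\mathcal S$ with $\rho(Z')<\infty$. Under* (3.1), *it follows that $d_S(\hat Z_n,Z)=O_P(k^{-\kappa/2})$.*

REMARK 3.1. For $m>d$, condition (C) holds for almost every $T$. Indeed, for almost every $t_{d+1}$, the multiples of $t_{d+1}$ modulo the lattice spanned by $t_1,\ldots,t_d$ have polynomially decreasing discrepancy [17].

Conditions (A) and (B) hold, for instance, for $U=u_0+G$. Here $e^{u_0}$ is a normal, double exponential or $t$-density, and $G$ is centered Gaussian with covariance $s^2e^{-|x-y|^2}$, for any $s>0$. Condition (A) follows from the stationarity of $G$ and Fernique's theorem. For (B), consider the function

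$$
y\mapsto e^{-|y-y_i|^2}\prod_{j\ne i}\Big(1-\frac{(y-y_i)\cdot(y_j-y_i)}{|y_j-y_i|^2}\Big).
$$

It equals one at $y_i$, vanishes at the other $y_j$, and has reproducing kernel norm $O(\sigma^{1-N})$. So the eigenvalues of the covariance matrix of $(G(y_j))$ are at least a constant times $\sigma^{2N-2}$.

The proofs need two more lemmas. The first passes from a finite set to a region. The second is a stable form of the main step in Theorem 2.2.

LEMMA 3.1. *Let $A$ be a finite set whose points are within distance $1$ of $S$. Suppose that every point of $S$ is at distance less than $\delta$ from $A$. Then*

$$
d_S(Z,Z')\le d_A(Z,Z')+C_S\,\delta\,(\rho(Z)+\rho(Z')).
$$

PROOF. Take a partition of unity $(u_g)_{g\in A}$ on $S$ subordinate to the open $\delta$-balls, and put $Iy=\sum_gy(g)u_g$. If $H$ is admissible for $d_S$, then $H\circ I$ is admissible for $d_A$. By stationarity, $E\sup_S|Y-IY|\le C_S\delta\rho(Z)$, and similarly for $Y'$. $\square$

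Put $r_0=1+\max_i|t_i|$ and $Q_K=\{x:|x|\le K,\ \ell_{r_0}(x)\le\log K\}$.

LEMMA 3.2. *Under the hypotheses of Theorem* 3.2 *there is $b>0$ such that the following holds almost surely for all large integers $K$. There is a Borel set $G_K\subset Q_K$ with $\int_{Q_K\setminus G_K}f\le1/K$ and with this property: if points $x_g\in G_K$, $g\in B_{R_0}$, satisfy* (2.3) *on $B_{R_0-1}$ with errors at most $K^{-b}$, then for some $\tau\in\{0,1\}$,*

$$
|x_{t_i}-x_0-\tau t_i|\le1/K,\qquad i=1,\ldots,m.\tag{3.3}
$$

PROOF. Let $N=|B_{R_0}|$, and let $\lambda\ge2$ be a constant to be chosen. Put $\sigma_j=K^{-2\lambda^{N-j}}$ for $0\le j\le N$, and $b=2\lambda^N$. Then $\sigma_j=\sigma_{j+1}^\lambda$ and $\sigma_0=K^{-b}$. Let $x_g\in Q_K$ satisfy (2.3) with errors at most $\sigma_0$.

We first group together the points that almost lie on a common orbit. At stage $j$ we have a coloring $\chi$, offsets $\pi(g)\in B_{3^j-1}$, and base points $z_c$ chosen among the $x_g$, such that

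$$
z_{\chi(0)}=x_0,\qquad\pi(0)=0,\qquad|x_g-z_{\chi(g)}-\pi(g)|\le\sigma_1+\cdots+\sigma_j\le2\sigma_j.
$$

At stage $0$ each $g$ has its own color and $\pi=0$. Suppose that $|z_c+h-z_{c'}-h'|<\sigma_{j+1}$ for some $c\ne c'$ and $h,h'\in B_{3^j}$, where we may take $c'\ne\chi(0)$. Then we recolor $c'$ as $c$, add $h-h'$ to its offsets, and pass to stage $j+1$.

The procedure stops at some $j<N$. For large $K$, all the points $z_c+h$, $h\in B_{3^j}$, are then $\sigma_{j+1}$-separated.

Apply Corollary 2.1. Case (b) gives (3.3). In case (a) there are $r=pD+1$ independent vectors $q$ that involve only the colors of $x_0$ and of $p<N$ other base points. Move these $p$ points to the nearest points of the grid $\sigma_j\mathbb Z^D$. For large $K$ the following then holds:

- The points $z_c+h$ have norm at most $2K$ and are $\sigma_{j+1}/2$-separated.
- Substituting $U(z_c+h)$ for $[c,h]$ in the $r$ vectors gives a point of $\mathbb R^r$ of norm at most $K\sigma_j$.

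The second statement holds because $x_g\in Q_K$, so each value of $U$ in (2.3) has changed by $O(\sigma_j\log K)$.

Let $\mathcal N_K$ be the set of $x_0$, $|x_0|\le K$, for which these two statements hold for some stage, some such vectors and some grid points. The possible stages and vectors form a finite list that does not depend on $K$ or $\lambda$. So we can use a single exponent $a$ in (B). For fixed $x_0$,

$$
P\{x_0\in\mathcal N_K\}\le C\max_{j,p}\,(K/\sigma_j)^{pD}\sigma_{j+1}^{-a}(K\sigma_j)^{pD+1}\le CK^{2ND+1}\max_j\sigma_{j+1}^{\lambda-a}.
$$

Since $\sigma_{j+1}\le K^{-2}$, this is $O(K^{-D-5})$ if $\lambda$ is large enough. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\mathcal N_K$ has Lebesgue measure at most $K^{-3}$ for all large $K$.

Finally, $f\le CK$ on $Q_K$, because $f(x)\le Kf(y)$ for $x\in Q_K$ and $|y-x|\le1$. So we may take $G_K=Q_K\setminus\mathcal N_K$. $\square$

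PROOF OF THEOREM 3.1. Let $L_T^{(n)}$ be the tail dependence function of $\hat Z_n$ on $T$. By the definition of the estimator,

$$
\begin{aligned}
\|L^{(n)}_T-L_T\|+k^{-1/2}\rho(\hat Z_n)\le{}&2\|\hat L-L_T\|+k^{-1/2}\\
&+\inf_{Z'\in\mathcal D}\{\|L'_T-L_T\|+k^{-1/2}\rho(Z')\}.
\end{aligned}\tag{3.4}
$$

The processes in Lemma 2.2 have finite $\rho$, so $\mathcal D$ is dense in $\mathcal S$ and the right-hand side tends to zero in probability. Compactness of $\mathcal S_\Gamma$ and rigidity give the first assertion.

For finite $A\subset\Gamma$, the spectral measures on $A$ therefore converge weakly, in probability. Hence $d_A(\hat Z_n,Z)\to0$ in probability.

If $\rho(Z)<\infty$, the infimum in (3.4) is at most $k^{-1/2}\rho(Z)$. Under (3.1) we obtain

$$
\|L_T^{(n)}-L_T\|=O_P(k^{-1/2}),\qquad\rho(\hat Z_n)=O_P(1).\tag{3.5}
$$

Lemma 3.1 completes the proof. $\square$

PROOF OF THEOREM 3.2. Fix $U$ for which (A) and Lemma 3.2 hold, and use the notation $\xi,V,V'$ of Lemma 2.1. By (A), $\rho(Z)<\infty$, and $EV(t)^2$ and $EV(t)^{-1}$ are bounded on bounded sets. The rate follows from (3.2) and (3.5), so only (3.2) needs proof.

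Let $\varepsilon>0$ satisfy $\|L'_T-L_T\|\le\varepsilon$. Since always $d_S(Z,Z')\le C(1+\rho(Z'))$, we may assume that $\varepsilon$ is below a fixed threshold. Call a quantity *small* if it is at most $C\varepsilon^c$ in absolute value, with $C,c>0$ independent of $Z'$ and $\varepsilon$.

*Step 1: coupling at the sites.* Let $\zeta$ be an independent uniform variable on $(0,1)$. Put $v=(\zeta/V(t))_{t\in T}$ and $v'=(\zeta/V'(t))_{t\in T}$. If the coordinate of $x$ at the site $0$ is at most one, then

$$
P\{v'\le x\}=E\min_{t\in T}x_tY'(t),
$$

and similarly for $v$. By inclusion–exclusion and homogeneity, the two distribution functions differ by at most $C\nu\varepsilon$ on $[0,1]\times[0,\nu]^m$, for any integer $\nu\ge1$.

Cut this box into cubes of side $\nu^{-2}$. The absolute differences between the two probabilities of the cubes add up to at most $C\nu^{3m+4}\varepsilon$. For $\nu=[\varepsilon^{-1/(3m+5)}]$ this is $O(1/\nu)$. By Markov's inequality, $v\in[1/\nu,\nu]^T$ with probability $1-O(1/\nu)$.

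Take a maximal coupling of the cubes containing $v$ and $v'$, and pass to logarithms. This defines $\xi$ on an extension of the space carrying $P_0$ in such a way that

$$
|W(0)-\Phi(\xi)|<\eta:=C/\nu\tag{3.6}
$$

outside an event of small probability.

Put $K=[(4\eta)^{-1/b}]$. Then $1/K$ is small, and so is $P\{\xi\notin G_K\}$, by (A) and Lemma 3.2. On the open $\eta$-neighborhood of $\Phi(G_K)$ choose a countably valued Borel map $w\mapsto x(w)\in G_K$ with $|\Phi(x(w))-w|<\eta$. Set $x_g=x(W(g))$ whenever this is defined. By (2.1), the $P_g$-probability that $x_g$ is undefined is small.

*Step 2: changing the tilt.* Let $t=\pm t_i$ and $\lambda\ge1$. For any event $B$,

$$
P_g(B)\le\lambda P_{g+t}(B)+E(Y'(g)-\lambda Y'(g+t))_+\le\lambda P_{g+t}(B)+\lambda\varepsilon+C/\lambda.
$$

Here we used that the expectation equals $L'_{0,t}(1,\lambda)-\lambda$, and that $E(1-\lambda V(t))_+\le C/\lambda$. Optimizing over $\lambda$, we see that small probabilities remain small when the tilt is moved by a bounded number of steps.

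Call $g$ *regular* if $x_{g+h}$ is defined for all $h\in B_{R_0}$. The probability that $0$ is not regular is small under both $P_0$ and $P_{t_1}$. Around a regular point $g$, the equations (2.3) hold with errors at most $4\eta\le K^{-b}$. So Lemma 3.2 assigns to $g$ a type $\tau_g\in\{0,1\}$.

Suppose that $0$ is regular, that $\xi\in G_K$ and that (3.6) holds. Then Lemma 3.2 also applies with $\xi$ in place of $x_0$. Comparing the two versions of (3.3) for $i=1,2$ shows that the types agree and that

$$
|x_0-\xi|\le2/K.\tag{3.7}
$$

Hence (3.7) fails with small $P_0$-probability.

*Step 3: type zero is rare.* Put $\psi(x)=\arctan(x\cdot t_1)$, and let $\psi$ be zero when its argument is undefined. By (2.1) and (3.7), $E_{t_1}\psi(x_{t_1})=E_0\psi(x_0)$ differs from $E\psi(\xi)$ by a small amount.

Since $EV'(t_1)\le1$, we have $E|V'(t_1)-V(t_1)|\le2E(V(t_1)-V'(t_1))_+$. This is small by (3.6) and the Cauchy–Schwarz inequality. Therefore $E_{t_1}\psi(x_0+t_1)=E_0[V'(t_1)\psi(x_0+t_1)]$ differs by a small amount from $E[V(t_1)\psi(\xi+t_1)]=E\psi(\xi)$. It follows that

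$$
E_{t_1}\{\psi(x_0+t_1)-\psi(x_{t_1})\}
$$

is small.

The integrand is bounded. It is $O(1/K)$ if $0$ is regular of type one. It is at least $c(1+|x_{t_1}|)^{-2}-O(1/K)$ if $0$ is regular of type zero. So $E_{t_1}[(1+|x_{t_1}|)^{-2};\tau_0=0]$ is small.

By (2.1), (3.7) and (A), the probability $P_{t_1}\{|x_{t_1}|>\lambda\}$ is at most $C\lambda^{-c}$ plus a small term. Taking $\lambda$ to be a suitable negative power of $\varepsilon$, we find that $P_{t_1}\{\tau_0=0\}$ is small.

Call $g$ *good* if $g,g-t_1,\ldots,g-t_m$ are all regular of type one. By Step 2 and (2.1), there is a small $\beta\ge\eta+(\log K)/K$ such that

$$
P_g\{g\text{ is not good}\}\le\beta\qquad\text{for all }g\in\Gamma.
$$

*Step 4: long paths.* Let $g\in\Gamma$ be within distance $1$ of $S$, and put $N=|g|_1$. Choose a lattice path $0=g_0,\ldots,g_N=g$, with steps $\pm t_i$, whose coordinates in $\mathbb Z^m$ stay within one of the straight segment. In $\mathbb R^d$ this path stays in the ball of radius $r-r_0$ about the origin, where $r$ depends only on $S$ and $T$.

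Let $\Omega_0$ be the event that (3.7) holds and $e^{r\ell_r(\xi)}\le\beta^{-1/2}$. Its complement has small $P_0$-probability. Let $\Omega_j$ be the part of $\Omega_0$ on which $g_0,\ldots,g_{j-1}$ are good. On $\Omega_j$, (3.3) gives

$$
|x_{g_i}-\xi-g_i|\le(i+2)/K,\qquad i\le j.
$$

Suppose that $C_1(N+1)^2\beta\le1$, where $C_1$ is a sufficiently large constant. On $\Omega_0$ we have $\ell_r(\xi)\le\log K$. Adding the increments of $\log Y'$ along the path, we get

$$
|\log V'(g_j)-\log V(g_j)|\le j\eta+2j(j+2)\frac{\log K}K\le C_1j^2\beta\qquad\text{on }\Omega_j.
$$

In particular $Y'(0)\le e\beta^{-1/2}Y'(g_j)$ on $\Omega_j$. Hence

$$
P_0(\Omega_j\setminus\Omega_{j+1})\le e\beta^{-1/2}P_{g_j}\{g_j\text{ is not good}\}\le e\beta^{1/2}.
$$

Summing over $j$ and using the Cauchy–Schwarz inequality, we obtain

$$
E(V(g)-V'(g))_+\le C_1N^2\beta+CP_0(\Omega_N^c)^{1/2}\le C(N+1)^2\varepsilon^c.
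$$

The final bound also holds when $C_1(N+1)^2\beta>1$, because the left-hand side is at most one.

By (C), we can choose the set $A\subset\Gamma$ in Lemma 3.1 to have $O(\delta^{-d})$ points, each with $|g|_1=O(\delta^{-a})$. Lemmas 2.1 and 3.1 now give

$$
d_S(Z,Z')\le C\delta(1+\rho(Z'))+C\delta^{-d-2a}\varepsilon^c.
$$

Taking $\delta=\varepsilon^\kappa$ with $\kappa=c/(d+2a+1)$ proves (3.2). $\square$
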